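\documentclass[12pt,oneside]{amsart}
\usepackage{mathrsfs,amssymb,array}

\makeatletter \@addtoreset{equation}{section} \makeatother
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\renewcommand\labelenumi{(\roman{enumi})}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sing}{\operatorname{Sing}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{discussion}[equation]{}
\newtheorem{construction}[equation]{Construction}
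\newtheorem*{warning}{Warning}

\title{Least multiplicities in K3 and Enriques fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the least multiplicity of a component in a fiber of a K3
fibration with smooth total space is $1$, $2$, $3$, $4$ or $6$, and that all
five values occur. For Enriques fibrations the values are $1$, $2$ and $3$.
Equivalently, we determine the possible least degrees of a closed point on
these surfaces over $\CC((t))$.
\end{abstract}
\maketitle

\section{Introduction}

By a \textit{K3 fibration} we mean a projective morphism $f\colon X\to Z$ from
a smooth complex threefold onto a smooth curve whose general fiber is a K3
surface. \textit{Enriques fibrations} are defined in the same way. For a fiber
$f^*(o)=\sum N_iF_i$ put
\[
d_o:=\min_i N_i .
\]
This is the \textit{inf-multiplicity}, which defines the orbifold base of $f$
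in Campana's theory \cite{Campana}. It is also the least degree of a closed
point on the generic fiber over the local field $\CC((t))$ at $o$.

For rationally connected fibers $d_o=1$ \cite{GHS}, while for fibers of genus
one $d_o$ is unbounded. The greatest common divisor of the $N_i$ divides $2$
for K3 fibers and is $1$ for Enriques fibers \cite{ELW}, but this says nothing
about their minimum. Lang's quartic $\sum t^ix_i^4=0$ \cite{Lang} has $d_o=2$,
and Lafon \cite{Lafon} found an Enriques surface with no point over
$\CC((t))$. Fibers with $d_o=2$ and coprime $N_i$ were used by Bartsch,
Campana, Javanpeykar and Wittenberg \cite{BCJW} to show that the weakly special
conjecture contradicts the $abc$ conjecture. Javanpeykar \cite{Jav} obtained
arbitrarily large $d_o$, again with coprime $N_i$, from Calabi--Yau fibers of
growing dimension. For K3 surfaces the trace of the monodromy gives a
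sufficient condition for the existence of a point (see \cite{HT}), and hence
some bound for $d_o$. To our knowledge, neither the sharp bound nor any K3 or
Enriques example with $d_o>2$ was known. We determine all the values.

\begin{theorem}\label{main}
For every fiber of a K3 fibration we have
\[
d_o\in\{1,2,3,4,6\},
\]
and each of these values occurs. If $d_o=6$, then the degeneration is of type
{\rm III} and all the $N_i$ are even. More precisely, $d_o$ satisfies the
restrictions in Table~{\rm\ref{table}}.
\end{theorem}

\begin{theorem}\label{enriques}
For every fiber of an Enriques fibration we have $d_o\in\{1,2,3\}$, and each of
these values occurs.
\end{theorem}

\begin{corollary}\label{cor-local}
The least degree of a closed point on a projective K3 surface over $\CC((t))$
takes exactly the values $1,2,3,4,6$. For Enriques surfaces it takes exactly
the values $1,2,3$.
\end{corollary}

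\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\caption{}\label{table}
\begin{tabular}{|c|c|c|}
\hline
Kulikov type&$\gamma$&$d_o$\\
\hline\hline
I or II&any&$\le 4$\\ \hline
III&$1$&$\le 3$\\ \hline
III&$-1$&$\le 4$ or $=6$\\ \hline
\end{tabular}
\end{table}

\begin{warning}
We do not claim that every value allowed by a row of Table~\ref{table} occurs
in that row. In particular, we do not know whether $d_o=4$ is possible with
coprime $N_i$. The value $d_o=3$ is (Example~\ref{ex-quadrics}).
\end{warning}

After a cyclic base change the problem becomes one about the fixed points of an
automorphism of the central fiber, and we compare their local contributions
with a global Euler characteristic. Mori and Prokhorov \cite{MP} used this kind
of comparison for multiple fibers of terminal del Pezzo fibrations. Here, in
types I and II, the absence of points of small degree forces all contributions
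to the holomorphic Lefschetz formula to have the same sign. In type III we use
instead an identity for sums of Bernoulli functions over the triple points.
The restrictions in Theorem~\ref{main} are proved in
\S\S\ref{sect-prep}--\ref{sect-proof}. Examples are constructed in
\S\ref{sect-exam}, and \S\ref{sect-enr} deals with Enriques surfaces.

\par\medskip\noindent
\textbf{Notation in Table \ref{table}.}
The root of unity $\gamma$ is the eigenvalue of the Galois group on the
limiting $2$-form; see \ref{types}.

\section{Preliminaries}

We write $\ee(x)=\exp(2\pi ix)$, $K=\CC((t))$ and $K_d=\CC((t^{1/d}))$, where
$t$ is a local parameter at $o$.

\begin{discussion}\label{points}
\textbf{Points and multiplicities.}
We say that $X$ has a \textit{point of degree $d$} if $X(K_d)\ne\emptyset$.
Such a point is an arc that meets $f^*(o)$ with multiplicity $d$, so
$d\ge d_o$. An arc transversal to $F_i$ at a general point has degree $N_i$.
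Thus $d_o$ is the least degree of a point.

Conversely, take a projective K3 or Enriques surface over $K$ and a regular
projective model over $\CC[[t]]$. Apply Artin approximation \cite{Artin69} to
the corresponding point of the Hilbert scheme. We get a flat family over an
algebraic curve which agrees with the model modulo a high power of $t$ and
whose general fiber is a surface of the same kind. It has the same central
fiber, and its total space is smooth along that fiber. So
Corollary~\ref{cor-local} follows from the two theorems, and it is enough to
construct examples over $K$.
\end{discussion}

\begin{construction}[An equivariant model]\label{model}
Let $f$ be a K3 fibration, considered near $o$. There are a base change
$t=s^m$ with $24\mid m$ and a projective model $Y$ of the pulled back family,
with central fiber $Y_0$, on which the Galois group $G$ acts regularly and
which has the following properties.
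\begin{enumerate}
\item $K_Y\sim 0$ and $Y_0$ is reduced.
\item At a point on two or three components of $Y_0$, the threefold $Y$ is
smooth and $s=xy$ or $s=xyz$. At all other points $Y_0$ is smooth or has a
Du Val singularity.
\item If an element of $G$ preserves a cell of the dual complex $\Gamma$ of
$Y_0$, then it fixes this cell pointwise.
\end{enumerate}

Indeed, the log minimal model program \cite{KM} gives a $\QQ$-factorial dlt
model $(\bar X,\bar F)$, where $\bar F$ is the reduced fiber and
$K_{\bar X}+\bar F\sim_{\QQ}0$. Let $m$ be divisible by $24$ and by all
multiplicities of the fiber, and let $Y'$ be the normalized base change. Its
fiber $Y'_0$ is reduced and $K_{Y'}+Y_0'$ is the pull-back of
$K_{\bar X}+\bar F$. The class $K_{Y'}$ is represented by a numerically trivial
integral divisor supported on $Y_0'$, so $K_{Y'}\sim0$. Over the points lying
on one component of $\bar F$ the pair $(Y',Y_0')$ is plt. There $Y_0'$ is klt
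and Gorenstein, that is, Du Val.

At the remaining points $(\bar X,\bar F)$ is locally toric. For three
components this is part of the dlt condition. For two, pass to the abelian
cover, \'etale in codimension one, on which both are Cartier. Their
intersection is then a smooth curve, so the cover is smooth. Hence $Y'$ is
locally toric over these points. In the case of two components the third toric
divisor is Cartier, because $K_{Y'}$ and $Y_0'$ are; so $Y'$ is
$\{xy=s^l\}\times\CC$. In the case of three components $Y'$ is given by the
cone over a lattice triangle. Now make star subdivisions at all lattice points
of these segments and triangles, one $G$-orbit at a time. This gives a
projective crepant modification $Y\to Y'$ with (i) and (ii). Property (iii)
holds for $Y'$, since the vertices of a cell lie over distinct components of
$\bar F$, and it passes to the subdivision.
\end{construction}

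\begin{discussion}\label{types}
\textbf{Weights and types.}
Let $g\in G$ be the generator with $g^*s=\ee(1/m)s$. A function $x$ has
\textit{weight} $a$ if $g^*x=\ee(a)x$. We define $\gamma$ and $c$ by
\[
g^*\omega=\gamma\,\omega,\qquad \gamma=\ee(c),\quad 0\le c<1,
\]
where $\omega$ generates $H^0(Y_0,\omega_{Y_0})$. For $k\mid m$, passing from
$K$ to $K_k$ keeps $Y$ and replaces $(g,m,\gamma)$ by $(g^k,m/k,\gamma^k)$. We
apply statements about $g$ to its powers in this way.

A point of degree $k$ specializes to a point of $Y_0$ fixed by $g^k$.
Conversely, let $P\in Y_0$ be fixed by $g$, and take semi-invariant
coordinates at $P$. A solution of the local equation of $Y$ in Puiseux series,
with $s=t^{1/m}$, is a point of degree $k$ provided that
\begin{equation}\label{eq-descent}
\text{every coordinate of weight $a$ lies in } t^aK_k .
\end{equation}

After a further base change the Du Val points can be resolved simultaneously
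\cite{Artin74}. Therefore Kulikov's classification \cite{Kulikov}, \cite{FM}
applies to $Y_0$:
\begin{itemize}
\item[I.] $Y_0$ is a K3 surface with Du Val singularities.
\item[II.] $Y_0$ is a chain. The two ends are rational, the double curves are
elliptic, and the other components are ruled with their double curves as
sections.
\item[III.] $\Gamma$ is a sphere. Each component $V$ is rational, and its
double curves form an anticanonical cycle $D$ of rational curves.
\end{itemize}
The two self-intersection numbers of a double curve add up to $0$ in type II
and to $-2$ in type III. In type II, $\pm\gamma$ is the eigenvalue of an
automorphism of an elliptic curve on its $1$-form, so $\gamma^4=1$ or
$\gamma^6=1$. In type III we have $H^2(\OOO_{Y_0})=H^2(\Gamma,\CC)$, so
$\gamma=1$ if $g$ preserves the orientation of $\Gamma$ and $\gamma=-1$
otherwise.
\end{discussion}

\begin{discussion}\label{monodromy}
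\textbf{Monodromy.}
Let $\sigma$ be the monodromy of $f$ around $o$ on the $24$-dimensional
rational cohomology $H^*$ of a smooth fiber. Its eigenvalues are roots of
unity. By A'Campo's formula \cite{ACampo},
\begin{equation}\label{eq-trace}
X(K_k)=\emptyset\quad\Longrightarrow\quad \tr(\sigma^k\mid H^*)=0 .
\end{equation}
The vanishing cycles of a Du Val point $P$ span a negative definite root
lattice $R_P\subset H^2$. These lattices are mutually orthogonal. Away from
$\Sing Y_0$ the geometric monodromy is $g^{\pm1}$, and it permutes the $R_P$
accordingly.

The image of $H^*(Y_0)$ in $H^*$ is orthogonal to all the $R_P$. On this image
$\sigma$ has the eigenvalue $1$ at least three times: on $H^0$, on $H^4$, and
on an invariant ample class. It also has the eigenvalues $\gamma^{\pm1}$ there,
because the image maps onto
$\operatorname{Gr}_F^0H^2_{\lim}=H^2(\OOO_{Y_0})$. In type III the logarithm
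$N$ of the unipotent part of $\sigma$ satisfies $N^2\ne0$, and $\sigma$ acts on
the isotropic line $\operatorname{Im}N^2=H^2(\Gamma,\QQ)$ by $\gamma$; see
\cite{FM}, \cite{FS}.
\end{discussion}

\begin{discussion}\label{lefschetz}
\textbf{Holomorphic Lefschetz formula \cite{BFQ}.}
Let $g$ be an automorphism of finite order of a projective scheme $S$. Then
$L(g,S):=\sum(-1)^i\tr(g^*\mid H^i(\OOO_S))$ is a sum of contributions of the
connected components of the fixed locus. We need two of them.

Suppose that $S$ is locally a hypersurface in $\CC^3$, with eigenvalues
$\alpha_1,\alpha_2,\alpha_3\neq1$ on the coordinates and $\phi$ on the
equation. Then the origin contributes $(1-\phi)/\prod(1-\alpha_i)$. A fixed
elliptic curve $C$ in the smooth locus of a surface, with normal weight $a$,
contributes $C^2/(4\sin^2\pi a)$.

For our central fiber $h^0(\OOO)=h^2(\OOO)=1$ and $\chi(\OOO)=2$, so
$L(g,Y_0)=1+\gamma^{-1}$. On a rational surface with Du Val singularities
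$L=1$, so there is always a fixed point.
\end{discussion}

\section{Preparations}\label{sect-prep}

\begin{lemma}\label{lemma-local}
Let $P\in Y_0$ be a fixed point of $g$ which is not a triple point.
\begin{enumerate}
\item If $Y_0$ is smooth at $P$, then $X(K)\ne\emptyset$.
\item If $P$ is of type $D$ or $E$, then $X(K_2)\ne\emptyset$.
\item Let $P$ be of type $A_{n-1}$ or lie on a double curve, and assume that
$X(K)=\emptyset$. Then $Y$ has a local equation $xy=p(z,s)$, where $x,y,z$
have weights $a,b,c$ and
\[
0<a,b<1,\qquad a+b>1 .
\]
For type $A_{n-1}$ we also have $nc\equiv a+b \pmod 1$ and $nc>1$. In
particular, $\gamma\neq1$ in this case.
\end{enumerate}
\end{lemma}

\begin{proof}
We use \eqref{eq-descent} throughout. In (i), complete $s$ to a system of
semi-invariant coordinates and set the other two equal to zero.

In (ii), the equivariant splitting lemma gives an equation $x^2=p(y,z,s)$. If
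$x$ has weight $a$, then $p(0,0,s)\in t^{2a}K$, and this has a square root in
$t^aK_2$.

In (iii), the splitting lemma gives an equation $Q(x,y)=p(z,s)$ with $Q$ a
nondegenerate quadratic form. (For $A_1$, note that a similitude of finite
order of a nondegenerate ternary form has a non-isotropic eigenvector.)
Suppose that $g$ exchanges the two isotropic lines of $Q$. Then $Q=x^2+y^2$
with weights $a$ and $a+\frac12$. A square root of $p(0,s)$ lies in $t^aK$ or
in $t^{a+1/2}K$, and we get a $K$-point. So we may take $Q=xy$, with weights
$a,b\in[0,1)$. The form $dx\wedge dz/x$ generates $\omega_{Y_0}$ at $P$, so
$z$ has weight $c$.

If $a=0$, take $z=0$ and let $x$ be a small nonzero constant. Solving for $y$
gives a $K$-point. Hence $a>0$, and likewise $b>0$. Next, let $z_0$ be $0$, or
a constant multiple of $t^c$ if $c>0$. Then
\begin{equation}\label{eq-order}
\ord_t p(z_0,s)<a+b,
\end{equation}
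since otherwise $(t^a,\ t^{-a}p(z_0,s),\ z_0)$ is a $K$-point. The number
$e:=\ord_tp(0,s)$ is positive and congruent to $a+b$ modulo $1$. Therefore
$e=a+b-1\in(0,1)$.

For type $A_{n-1}$ the series $p$ contains $z^n$, so $nc\equiv e$ and $c>0$.
If $nc=e$, then
\[
p(wt^c,s)=t^eq(w)+O(t^{e+1})
\]
with a polynomial $q$ of degree $n$. A root of $q$ contradicts
\eqref{eq-order}. Hence $nc\ge1+e$.
\end{proof}

\begin{proposition}\label{prop-sign}
Assume that $X(K)=\emptyset$, that $\gamma\ne1$, and that $g$ fixes no triple
point and no point of type $D$ or $E$. Then $c\le\frac12$. Equality holds if
and only if $g$ has no fixed point on $Y_0$.
\end{proposition}

\begin{proof}
Every fixed point $P$ is as in Lemma~\ref{lemma-local}(iii), and is isolated.
Put $\alpha_P=\ee(a_P)$ and $\beta_P=\ee(b_P)$. By \ref{lefschetz},
\begin{equation}\label{eq-lef}
1+\gamma^{-1}=\sum_P\frac{1-\alpha_P\beta_P}{(1-\alpha_P)(1-\beta_P)(1-\gamma)} .
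\end{equation}
Multiplying by $2i(1-\gamma)$ we obtain
\[
4\sin 2\pi c=-\sum_P(\cot\pi a_P+\cot\pi b_P)
=\sum_P\frac{\sin\pi(a_P+b_P-1)}{\sin\pi a_P\,\sin\pi b_P}.
\]
Every term of the last sum is positive.
\end{proof}

\begin{corollary}\label{cor-sign}
Let $Y_0$ be of type {\rm I} or {\rm II}. Assume that $X(K)=\emptyset$ and that
$g$ fixes no point of type $D$ or $E$. Then $0<c\le\frac12$, and $c=\frac12$ if
and only if $g$ has no fixed point.
\end{corollary}

\begin{proof}
We only have to exclude $\gamma=1$. In that case $L(g,Y_0)=2$, so $g$ has a
fixed point. By Lemma~\ref{lemma-local} every fixed point lies on a double
curve, and this curve is fixed pointwise because $z$ has weight $0$. So the
type is II and $g$ preserves every component. Moving along the chain, we see
that $g$ acts trivially on the base of each ruled component. Thus the fixed
locus is exactly the union of the double curves.

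Apply \ref{lefschetz} to each component. On the two ends $L=1$, so the double
curve has positive self-intersection. On a ruled component $L=0$ and the two
normal weights are opposite, so the two self-intersections add up to $0$. The
sum of all these numbers is therefore positive. But it is $0$ by \ref{types}.
\end{proof}

\begin{discussion}
\textbf{Bernoulli sums.}
Let $B_1(x)=\{x\}-\frac12$ for $x\notin\ZZ$, let $B_1(x)=0$ for $x\in\ZZ$, and
let $B_2(x)=\{x\}^2-\{x\}+\frac16$. The function $B_1$ is odd and $B_2$ is
even. Put
\[
\Phi(x_1,x_2,x_3):=\sum_{i<j}B_1(x_i)B_1(x_j)+\frac12\sum_iB_2(x_i).
\]
\end{discussion}

\begin{lemma}\label{lemma-three}
Let $0\le\delta<1$, and suppose that $\sum\{x_i\}$ is $1+\delta$ or $2+\delta$.
Then
\[
\Phi(x_1,x_2,x_3)=\delta\sum_iB_1(x_i)-\frac{\delta^2}2 .
\]
\end{lemma}

\begin{proof}
Let $S=\sum B_1(x_i)$. At most one $x_i$ is an integer. If none is, then
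$\Phi=\frac12S^2-\frac18$ and $S=\delta\pm\frac12$. If one is, then
$\Phi=\frac12S^2$ and $S=\delta$.
\end{proof}

\begin{discussion}
Let $D=\sum D_j$ be a cycle of at least two smooth rational curves in the
smooth locus of a surface $V$. Let $g\ne1$ be an automorphism of $V$ of finite
order which preserves each $D_j$ and each node of $D$. At a node $P$ let
$u_P,v_P$ be the weights of the coordinates along the two branches. They are
not both zero. Along $D_j$ the weights at the two nodes are opposite, say
$\pm a_j$. Define
\[
\zeta(V,g):=\sum_PB_1(u_P)B_1(v_P)-\frac12\sum_jD_j^2\,B_2(a_j).
\]
Sums of this shape are classical: they give the values at $0$ of partial zeta
functions of real quadratic fields \cite{Shintani}.
\end{discussion}

\begin{lemma}\label{lemma-zeta}
\begin{enumerate}
\item $\zeta$ does not change if we blow up a node and take the reduced
preimage of $D$.
\item If we blow up an orbit of $k$ smooth points of $D$ lying on $D_j$ and
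take the strict transform of $D$, then $\zeta$ changes by $\frac k2B_2(a_j)$.
\item If $V$ is a smooth projective toric surface with boundary $D$, then
$\zeta(V,g)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) a node with weights $(u,v)$ is replaced by nodes with weights $(u,v-u)$
and $(u-v,v)$. The change of $\zeta$ is $\Phi(u,-v,v-u)$, which vanishes by
Lemma~\ref{lemma-three} with $\delta=0$. Part (ii) is clear. In (iii) $g$ lies
in the torus, so by (i) we may assume that $V=\PP^1\times\PP^1$. There all
$D_j^2$ vanish and the terms of the four nodes cancel.
\end{proof}

\begin{lemma}\label{lemma-sum}
Let $Y_0$ be of type {\rm III} with $\tau$ triple points. Assume that $g$ acts
trivially on $\Gamma$ and that $X(K)=\emptyset$. Then
\[
\sum_{V\subset Y_0}\zeta(V,g)=-\frac{\tau}{2m^2}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma-local}(i), $g$ is not the identity on any component. At a
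triple point we have $s=xyz$. So the three weights $a_1,a_2,a_3\in[0,1)$ lie in
$\frac1m\ZZ$, their sum is congruent to $1/m$, and at most one of them is zero.
Hence Lemma~\ref{lemma-three} applies with $\delta=1/m$.

A double curve contains two triple points, and its self-intersections add up to
$-2$. Therefore $\sum_V\zeta(V,g)$ is the sum of $\Phi(a_1,a_2,a_3)$ over all
triple points. The terms $\delta B_1(a_i)$ given by Lemma~\ref{lemma-three}
cancel in pairs, since the weights at the two ends of a double curve are
opposite. What remains is $-\tau\delta^2/2$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sect-proof}

\begin{proposition}\label{prop-I-II}
If $Y_0$ is of type {\rm I} or {\rm II}, then $d_o\le4$.
\end{proposition}

\begin{proof}
Assume that there is no point of degree at most $4$. By
Lemma~\ref{lemma-local}(ii), neither $g$ nor $g^2$ fixes a point of type $D$
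or $E$. Corollary~\ref{cor-sign} for $g$ and $g^2$ gives $0<c\le\frac14$. So $g$
has a fixed point. Then so does $g^2$, and hence $c<\frac14$.

Suppose that $g^4$ fixes a point of type $D$ or $E$. Its orbit has four
elements. Their lattices $R_P$ span a subspace of dimension at least $16$ on
which $\sigma$ has trace $0$. The orthogonal complement has dimension at most
$8$, and $1,1,1,\gamma,\gamma^{-1}$ are among the eigenvalues of $\sigma$ on
it. Thus $\tr\sigma\ge 3+2\cos2\pi c-3>0$, contrary to \eqref{eq-trace}.

So Corollary~\ref{cor-sign} applies to $g^4$ as well, and $0<c<\frac18$. By
\ref{types} the type is I. Every fixed point $P$ of $g$ is of type $A_{n-1}$
with $n>1/c$; in particular $n\ge9$.

Fix such a point. The monodromy permutes the $n$ roots $z$ of $p(z,s)$, and
$R_P$ is the sum-zero part of this permutation representation. A root fixed by
$\sigma^k$ gives a point of degree $k$ with $x=y=0$. Hence
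$\tr(\sigma^k\mid R_P)=-1$ for $1\le k\le4$. Let $\mathscr E$ be the multiset
of eigenvalues of $\sigma$ on $R_P^\perp\subset H^*$, with one eigenvalue $1$
removed. It has $24-n$ elements, and by \eqref{eq-trace}
\begin{equation}\label{eq-power}
\sum_{\lambda\in\mathscr E}\lambda^k=0,\qquad k=1,2,3,4 .
\end{equation}
It contains $1$ twice and all primitive $q$-th roots of unity, where $q$ is the
order of $\gamma$. Therefore $\varphi(q)\le22-n\le13$, and
\begin{equation}\label{eq-fejer}
5(24-n)=\sum_{\lambda\in\mathscr E}|1+\lambda+\dots+\lambda^4|^2
\ge 50+2\left(\frac{\sin5\pi c}{\sin\pi c}\right)^2 .
\end{equation}
If $c\le\frac1{10}$, then $n\ge11$, while the right-hand side exceeds $70$.
This is impossible. So $\frac1{10}<c<\frac18$, and the bound on $\varphi(q)$
leaves
\[
c\in\left\{\tfrac19,\ \tfrac3{26},\ \tfrac3{28},\ \tfrac5{42}\right\}.
\]

In the last three cases $\varphi(q)=12$. Then $\mathscr E$ consists of $1,1$,
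the primitive $q$-th roots, and at most one more element, which is $\pm1$. The
squares of the primitive $q$-th roots add up to $-1$, $2$ and $1$,
respectively. This contradicts \eqref{eq-power} for $k=2$.

Let $c=\frac19$. Then $n\ge10$, and the right-hand side of \eqref{eq-fejer}
exceeds $66$, so $n=10$. There is only one fixed point, since two would require
$2\cdot9+3+\varphi(9)\le24$. At this point $\alpha\beta=\gamma^{10}=\gamma$,
and \eqref{eq-lef} becomes
\[
\alpha+\beta=\frac{1+\gamma+\gamma^2}{1+\gamma}.
\]
Apply a field automorphism sending $\gamma$ to $\ee(4/9)$. The right-hand side
then has absolute value $2.53\ldots$, whereas the left-hand side is a sum of
two roots of unity. This contradiction completes the proof.
\end{proof}

\begin{lemma}\label{lemma-rotation}
Let $Y_0$ be of type {\rm III} with $\gamma=1$. If $X(K_2)=\emptyset$, then $g$
acts trivially on $\Gamma$.
\end{lemma}

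\begin{proof}
Otherwise $g$ is a rotation of the sphere with exactly two fixed points. By
\ref{model}(iii) these are vertices. Let $V$ be one of the corresponding
components. Since $V$ is rational, $g$ fixes a point of $V$, and this point is
not on a double curve. As $\gamma=1$, Lemma~\ref{lemma-local} gives a point of
degree $1$ or $2$.
\end{proof}

\begin{proposition}\label{prop-III}
If $Y_0$ is of type {\rm III} and $\gamma=1$, then $d_o\le3$.
\end{proposition}

\begin{proof}
The argument uses only that $12\mid m$. Assume that there is no point of
degree at most $3$. By Lemma~\ref{lemma-rotation}, $g$ acts trivially on
$\Gamma$. We shall prove that
\begin{equation}\label{eq-goal}
\zeta(V,g)=\zeta(V,g^3)\qquad\text{for every component }V .
\end{equation}
Lemma~\ref{lemma-sum} for $g$ and $g^3$ then gives $\tau=9\tau$, which is
absurd. Put $h=g^4$, and let $\tilde V$ be the minimal resolution of $V$.

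\smallskip
\textit{Step 1: $\sigma^4$ is unipotent.}
By \ref{monodromy}, $\sigma$ has a Jordan block of size $3$ with eigenvalue
$1$. The invariant line of this block is isotropic, so the block does not
contain the ample class. Together with $H^0$ and $H^4$, the eigenvalue $1$
thus occurs at least six times. By \eqref{eq-trace},
\[
\sum_\lambda|1+\lambda+\lambda^2+\lambda^3|^2=4\cdot24=6\cdot16,
\]
where $\lambda$ runs over the eigenvalues of $\sigma$. Hence all the other
eigenvalues lie in $\{-1,\pm i\}$.

\smallskip
\textit{Step 2: $h$ acts trivially on $H^2(\tilde V)$.}
A unipotent isometry of a definite lattice is the identity, so $\sigma^4$ is
trivial on $\bigoplus R_P$. Thus $h$ fixes each Du Val point $P$ and acts
trivially on the first homology $R_P^\vee/R_P$ of its link. A nontrivial
symmetry of a Dynkin diagram acts nontrivially on the discriminant group.
Hence $h$ preserves every exceptional curve of $\tilde V\to V$.

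Let $v\in H_2(\tilde V,\CC)$ be an eigenvector of $h$ with eigenvalue
$\lambda\neq1$. There is an eigenvector $v'$ for $\lambda^{-1}$ with
$v\cdot v'\ne0$. Both are orthogonal to the components of $D$ and to the
exceptional curves. So they come from eigenvectors in the homology of
$V\setminus(D\cup\Sing V)$, which we can transport to a nearby fiber.
Intersection numbers are preserved, so the transported classes are nonzero.
Then $\lambda^{\pm1}$ is an eigenvalue of $\sigma^4$, contrary to Step~1.

\smallskip
If $h$ is the identity on $V$, then $g^3=g^{-1}$ on $V$, and \eqref{eq-goal}
follows from the parities of $B_1$ and $B_2$. So assume that $h|_V\ne1$.

\smallskip
\textit{Step 3: $g$, $g^2$ and $g^3$ have no fixed points on
$\tilde V\setminus D$.}
The automorphism $h$ preserves a nowhere vanishing $2$-form on
$\tilde V\setminus D$, so its fixed points there are isolated. By Step~2 it
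would fix the trivalent curve of a $D$ or $E$ configuration pointwise. Hence
all singular points of $V$ are of type $A$. The claim now follows from
Lemma~\ref{lemma-local}, because $\gamma=1$.

\smallskip
\textit{Step 4: reduction to a toric surface.}
We construct an equivariant version of the toric models of \cite{GHK}. Run the
$\langle g\rangle$-equivariant minimal model program on $\tilde V$. Each step
contracts either a component of $D$, or an orbit of disjoint $(-1)$-curves
each of which meets $D$ transversally at one smooth point. We arrive at a
surface $W$ with an anticanonical cycle, again denoted by $D$, of length
$\ell\ge1$. Either $W$ is a del Pezzo surface with invariant Picard number
$\rho^g=1$, or it is a conic bundle with $\rho^g=2$ \cite{DI}. The assertions
of Steps 2 and 3 still hold on $W$, and $h$ has only isolated fixed points on
$W\setminus D$.

By the topological Lefschetz formula, $\tr(g^k\mid H^2(W))=\ell-2$ for
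$k=1,2,3$. So the eigenvalues $-1,i,-i$ have a common multiplicity $r$, and
\[
\rho^g=r+\ell-2,\qquad \rho(W)=\rho^g+3r .
\]
We claim that $r=0$. Suppose that $r>0$.

If $\rho^g=1$, then $(r,\ell)$ is $(2,1)$ or $(1,2)$. In the first case $W$ is
a cubic surface, whose automorphism group acts faithfully on $H^2$. This
contradicts $h\neq1$. In the second case $W$ has degree $6$, so $-K_W$ is
primitive and generates the invariant Picard group. Then it is not the sum of
two invariant curves.

If $\rho^g=2$, the conic bundle has $3r\ge3$ singular fibers. Since $h$
preserves every negative curve, it acts trivially on the base. It therefore
fixes pointwise a section of negative self-intersection. This section must lie
in $D$, so it is $g$-invariant. The components of the singular fibers that meet
it form an invariant set of disjoint $(-1)$-curves. This contradicts
$\rho^g=2$.

Thus $r=0$. Then $(W,D)$ is $\PP^2$ with a triangle, or $\FF_n$ with two
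disjoint sections and two fibers. In both cases it is toric, so
$\zeta(W,g)=\zeta(W,g^3)=0$.

\smallskip
Finally, consider a contracted curve that is not a component of $D$. It is
preserved by $h$, so it meets some $D_j$ in a fixed point of $h$ other than the
two nodes. Hence $4a_j\in\ZZ$ and $B_2(3a_j)=B_2(a_j)$. Now \eqref{eq-goal}
follows from Lemma~\ref{lemma-zeta}.
\end{proof}

\begin{proposition}\label{prop-III-odd}
Let $Y_0$ be of type {\rm III} with $\gamma=-1$, and let $d_o>4$. Then $d_o=6$,
and $X$ has no point of odd degree.
\end{proposition}

\begin{proof}
Proposition~\ref{prop-III}, applied over $K_2$, gives a point of degree $2$,
$4$ or $6$. So there is one of degree $6$.

Since $g$ reverses the orientation of $\Gamma$, it fixes no triple point by
\ref{model}(iii). It fixes no point of type $D$ or $E$ by
Lemma~\ref{lemma-local}(ii). By Proposition~\ref{prop-sign} it has no fixed
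point at all. The components and the double curves are rational, so $g$
preserves none of them. By Lemma~\ref{lemma-rotation}, $g^2$ acts trivially on
$\Gamma$. Hence no odd power of $g$ preserves a cell of $\Gamma$, and no odd
power has a fixed point on $Y_0$. By \ref{types} there is no point of odddegree.
\end{proof}

Propositions \ref{prop-I-II}, \ref{prop-III} and \ref{prop-III-odd} give all
the restrictions in Theorem~\ref{main} and Table~\ref{table}. It remains to
show that the five values occur.

\section{Examples}\label{sect-exam}

\begin{proposition}\label{prop-examples}
For $m=4$ and for $m=8$ there is a projective K3 surface over $K$ with no point
of odd degree and no point of degree $m/2$, but with a point of degree $m$.
\end{proposition}

For $m=4$ this surface has $d_o=4$. For $m=8$ it has $d_o\ge6$, hence $d_o=6$
by \S\ref{sect-proof}. Over $K_2$ the two surfaces have $d_o=2$ and $d_o=3$.
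So the proposition completes the proof of Theorem~\ref{main}.

\begin{proof}
We glue six rational surfaces like the faces of a cube, lift the antipodal map
to an automorphism of order $m$, and smooth equivariantly.

\smallskip
\textit{Step 1: the faces.}
Take torus coordinates $(z,w)$ on $\FF_2$ such that $z$ is the coordinate on
the base, and the fiber coordinate is $w$ near $z=0$ and $w/z^2$ near
$z=\infty$. Let $V$ be the blow-up of the four points $\{w=0,\ z^4=1\}$. The
strict transform $D$ of the toric boundary is an anticanonical square. It
consists of two \textit{sections} of self-intersection $-2$ and two
\textit{fibers}. The automorphism $\theta(z,w)=(iz,iw)$ lifts to $V$. All fixed
points of $\theta^2$ lie over $z=0$ and $z=\infty$, hence on $D$.

Direct each side of the square away from the end at which $\theta$ has weight
$\frac14$. The two sections are then parallel and the two fibers are
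antiparallel.

In the cube $[-1,1]^3$, with coordinates $x_j$ for $j\in\ZZ/3$, direct each edge
parallel to the $j$-th axis by the vector field $x_{j-1}\partial_j$. The
antipodal map preserves these directions. On a face $x_j=\pm1$ the two edges of
direction $j+1$ are parallel and the other two are antiparallel. So each face
is identified in a unique way with the directed square of $V$, compatibly with
the antipodal map. Each edge is a section on one of its faces and a fiber on
the other.

\smallskip
\textit{Step 2: gluing.}
Let $V_j^\pm$ be copies of $V$ indexed by the faces. Put $\vartheta=\theta$ if
$m=8$ and $\vartheta=\theta^2$ if $m=4$. Define $g$ to be the identity
$V_j^+\to V_j^-$ and $\vartheta\colon V_j^-\to V_j^+$. Then $g^2=\vartheta$ on
each face.

For one edge in each antipodal pair, choose an isomorphism between the two
corresponding curves that matches their ends. It commutes with $\theta$,
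because the directions agree. Transport it by $g$ to the antipodal edge. We
obtain a normal crossing surface $Y_0$ of type III on which $g$ acts with order
$m$. No odd power of $g$ has a fixed point.

We recall the period homomorphism of such a surface \cite{FS}. Consider tuples
$M=(M_V)$ of line bundles on the components whose degrees agree on each double
curve. The obstruction to gluing $M$ to a line bundle on $Y_0$ is an element
\[
\pi(M)\in H^2(\Gamma,\CC^*)=\CC^*,
\]
and the glued bundle is unique if it exists. Changing the gluing along a double
curve $C$ by $\lambda\in\CC^*$ multiplies $\pi(M)$ by
$\lambda^{\pm M\cdot C}$, with a sign independent of $M$. Since $g$ reverses
the orientation of $\Gamma$,
\begin{equation}\label{eq-period}
\pi(g^*M)=\pi(M)^{-1}.
\end{equation}
Let $\xi_V$ be the tuple equal to $-D$ on $V$ and to $V\cap V'$ on every other
component $V'$. The surface is $d$-semistable, that is,
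$T^1_{Y_0}\simeq\OOO_{\Sing Y_0}$, if and only if $\pi(\xi_V)=1$ for all $V$.

By \eqref{eq-period} there is one such condition for each antipodal pair of
faces. Let $C=V\cap V'$ be a fiber on $V$. Then $\xi_V\cdot C=-2$. The two
faces through the ends of $C$ form an antipodal pair and have $\xi\cdot C=1$.
The remaining three faces have $\xi\cdot C=0$. So an equivariant change of the
gluing along $C$ and $gC$ multiplies $\pi(\xi_V)$ by $\lambda^{\pm2}$ and does
not affect the other two conditions. Hence we can choose $Y_0$ to be
$d$-semistable.

The sum $A$ of the two sections and four fibers is ample on $V$, and has degree
$2$ on each side of $D$. The tuple $(A)$ is $g$-invariant, so its period is
$\pm1$ by \eqref{eq-period}. Thus $(2A)$ glues to an ample line bundle $H$ with
$g^*H\simeq H$.

\smallskip
\textit{Step 3: smoothing.}
By Friedman's theorem \cite[Theorem~5.10]{Friedman}, the versal deformation
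space of a $d$-semistable surface of type III has a unique smoothing component
$\mathscr N$. It is smooth, and its locally trivial deformations form a smooth
divisor $\mathscr N_0$, which parametrizes the $d$-semistable ones. The normal
space to $\mathscr N_0$ is $H^0(T^1_{Y_0})$. The action of $g$ extends to the
formal versal family \cite{Rim}.

Since $h^1(\OOO_{Y_0})=0$ and $h^2(\OOO_{Y_0})=1$, the locus
$\mathscr N_H\subset\mathscr N$ over which $H$ extends is given by one
equation. It is $g$-invariant. Change the gluing along all twelve edges so that
$\pi(M)$ is multiplied by $\lambda^{M\cdot\sum C}$. We have
$\xi_V\cdot\sum C=0$ for every $V$, and $H\cdot\sum C>0$. So this is a
deformation inside $\mathscr N_0$ along which $H$ does not extend to first
order. Hence $\mathscr N_H$ is smooth and transversal to $\mathscr N_0$.

Linearizing the action, we find an invariant smooth formal curve in
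$\mathscr N_H$ transversal to $\mathscr N_0$, with a semi-invariant parameter
$s$. By Grothendieck's existence theorem we get a projective family $Y$ over
$\CC[[s]]$ with an action of $g$. Its total space is regular and its generic
fiber is a K3 surface.

At a triple point $s$ equals $xyz$ up to a unit, and the three weights of
$\theta$ are $\pm\frac14$. So $g^2$ acts on $s$ by a primitive $(m/2)$-th root
of unity, and $g$ acts by a primitive $m$-th root. The generic fiber therefore
descends to a projective K3 surface $X$ over $K$, where $t=s^m$.

A point of $X$ of odd degree would specialize to a fixed point of an odd power
of $g$, and there is none. A point of degree $m/2$ would give a section of $Y$
through a fixed point of $g^{m/2}=\theta^2$. But sections of the regular scheme
$Y$ pass through smooth points of $Y_0$, and all fixed points of $\theta^2$ are
singular. Finally, any section of $Y$ is a point of degree $m$.
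\end{proof}

\section{On Enriques fibrations}\label{sect-enr}

\begin{proposition}\label{prop-enr}
For a fiber of an Enriques fibration we have $d_o\le3$.
\end{proposition}

\begin{proof}
Let $\eta$ be a nonzero bicanonical form on the generic fiber $S$. Extracting
square roots of $\eta$ and of $t\eta$, we get two K3 covers $X^+$ and $X^-$ of
$S$. They carry $2$-forms $\omega^+$ and $\omega^-$. After adjoining $t^{1/2}$
they become isomorphic, with $\omega^-=t^{1/2}\omega^+$. In particular, they
have the same type.

Apply Construction~\ref{model} to both with the same $m$. The two models are
birational and have canonical singularities, so their canonical sheaves have a
common generator $s^j\omega^+=s^{j-m/2}\omega^-$. Hence $\gamma^-=-\gamma^+$.

In type III one of the covers has $\gamma=1$, and Proposition~\ref{prop-III}
applies to it. In types I and II one of the covers has $c\notin(0,\frac12]$. It
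has a point of degree at most $2$ by Corollary~\ref{cor-sign} and
Lemma~\ref{lemma-local}(ii). In either case we project the point to $S$.
\end{proof}

\begin{example}\label{ex-quadrics}
Let $\Sigma\subset\PP^5$ be the surface
\[
x_0^2+tx_1^2=x_2x_3,\qquad x_2^2+tx_3^2=x_4x_5,\qquad x_4^2+tx_5^2=t\,x_0x_1 ,
\]
and let $\iota$ be its involution
$(x_{2i},x_{2i+1})\mapsto(tx_{2i+1},x_{2i})$. Put $s=t^{1/2}$, $u_i=x_{2i}$ and
$v_i=sx_{2i+1}$ for $i\in\ZZ/3$. Then $\iota$ exchanges $u_i$ and $v_i$, and the
equations become
\[
u_i^2+v_i^2=2\psi_i\,u_{i+1}v_{i+1},\qquad
(2\psi_0,2\psi_1,2\psi_2)=(s^{-1},s^{-1},s).
\]
Note that $\psi_0\psi_1\psi_2\ne\pm1$.

The surface $\Sigma$ is smooth. Indeed, at a singular point there would be
$\lambda_i$, not all zero, with
\[
\lambda_iu_i=\psi_{i-1}\lambda_{i-1}v_i,\qquad
\lambda_iv_i=\psi_{i-1}\lambda_{i-1}u_i .
\]
At every point of $\Sigma$ at least two of the pairs $(u_i,v_i)$ are nonzero.
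For such a pair $\lambda_i=\pm\psi_{i-1}\lambda_{i-1}$. So all $\lambda_i$ are
nonzero, and $u_i=\pm v_i$. The equations then show that all three pairs are
nonzero, whence $\psi_0\psi_1\psi_2=\pm1$. A fixed point of $\iota$ has
$u_i=\pm v_i$ and leads to the same equality. Thus $\Sigma$ is a K3 surface and
$S=\Sigma/\iota$ is an Enriques surface.

On a smooth variety over $K_d$ the rational points are dense if there are any.
So we may restrict to points with nonzero coordinates. Put $r_i=u_i/v_i$. The
product of the three equations is
\begin{equation}\label{eq-product}
\prod_i(r_i+r_i^{-1})=s^{-1}.
\end{equation}
Hence the numbers $e_i=\ord_sr_i$ are not all zero. The involution $\iota$
changes their signs, while the Galois group preserves them. So no such point is
conjugate to its image under $\iota$. It follows that $S(K_d)\neq\emptyset$ if
and only if $\Sigma(K_d)\ne\emptyset$.

Suppose that $\Sigma$ has a $K_2$-point. If $e_i\neq0$, then $u_i^2+v_i^2$ has
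even order, so $u_{i+1}v_{i+1}$ has odd order, and $e_{i+1}$ is odd. Thus all
$e_i$ are nonzero, and the left-hand side of \eqref{eq-product} has order at
most $-3$, a contradiction. By Proposition~\ref{prop-enr}, both $S$ and
$\Sigma$ have $d_o=3$.

On the other hand, \eqref{eq-product} has a solution in $K_2$ with
$r_1=r_2=1$. The equations then determine the products $u_iv_i\in K_2$ up to a
common factor, and $u_i,v_i$ lie in $K_4$. So $\Sigma$ has points of degrees $3$
and $4$, and the multiplicities of its fiber are coprime. Regarded over $K_2$,
the Enriques surface $S$ has $d_o=2$. This completes the proof of
Theorem~\ref{enriques}.
\end{example}

\end{document}
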